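\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\pd}{\partial}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The Gel'fand--Calder\'on problem with $BV$ conductivities]{Uniqueness in the Gel'fand--Calder\'on problem with conductivities of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

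\begin{abstract}
We show that in dimensions three and higher a conductivity of bounded variation is determined, among all bounded measurable conductivities, by its Dirichlet-to-Neumann maps on any interval of frequencies. The same holds for conductivities in $H^{1/2}$, and for H\"older conductivities of any exponent greater than $1/4$. The proof compares Floquet determinants at large complex quasimomenta and does not use unique continuation.
\end{abstract}
\maketitle

\section{Introduction}

How rough can a medium be and still be recognized from its boundary? Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, filled by a medium with conductivity $\gamma$ and density $\rho$. These will always be real measurable functions, bounded above and below by positive constants. For $\lambda\in\C\setminus(0,\infty)$ and $f\in H^{1/2}(\pd\Omega)$, the problem
\[
-\dv(\gamma\nabla u)=\lambda\rho u\quad\text{in }\Omega,\qquad u|_{\pd\Omega}=f
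\]
has exactly one solution in $H^1(\Omega)$. The Dirichlet-to-Neumann map at frequency $\lambda$ is given by
\[
\jap{\Lambda_{\gamma,\rho}(\lambda)f,v|_{\pd\Omega}}=\int_\Omega(\gamma\nabla u\cdot\nabla v-\lambda\rho uv)\,dx,\qquad v\in H^1(\Omega).
\]
It is holomorphic in $\lambda$ off the Dirichlet spectrum. Calder\'on's problem~\cite{Cal} is to recover $\gamma$ from $\Lambda(0)$. In the version that goes back to Gel'fand~\cite{Gel}, the frequency may vary. After a Laplace transform in time, this is what one measures for the heat equation or the wave equation in the medium.

For $d\geq3$ and $\lambda=0$, uniqueness for smooth conductivities is due to Sylvester and Uhlmann~\cite{SU}. Haberman and Tataru~\cite{HT} reached $C^1$ conductivities, and Lipschitz conductivities with small logarithmic gradient. Caro and Rogers~\cite{CR} removed the smallness, and $W^{1,d}$ was treated in~\cite{Hab,CJLT1}. Recently Chen, Jiang, Liu and Tao~\cite{CJLT2} proved uniqueness in $W^{1,2}$, and in $W^{s,p}$ for $s-d/p>\sqrt3-1$. They also announce the threshold $11/16$ for $d=3$; see Liu~\cite{Liu} for another three-dimensional H\"older result. In contrast with the plane~\cite{AP}, some regularity is necessary. There are bounded measurable counterexamples~\cite{OAI}, and counterexamples in $W^{s,p}$ for $sp<1/2$~\cite{CJLT2}.

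When all frequencies are available one can also use the boundary control method~\cite{Bel,BK}, which rests on Tataru's unique continuation theorem~\cite{Tat}. It extends to piecewise smooth media with regular interfaces~\cite{KK}; see also~\cite{CHKU}. We know of no result, at one frequency or at all of them, which covers general conductivities of bounded variation.

Call a conductivity on $\Omega$ \emph{admissible} if it is the restriction of a conductivity $\gamma$ on $\R^d$ which either is locally of bounded variation, or satisfies
\begin{equation}\label{littleo}
\iint_{x,y\in K,\ \abs{x-y}\leq r}\abs{\gamma(x)-\gamma(y)}^q\,dx\,dy=o(r^{d+1})\qquad\text{as }r\to0
\end{equation}
for some $q\in[2,4)$ and every compact $K$. The first alternative allows infinitely many jumps, across arbitrary interfaces of finite total area. The second holds in $C^\alpha(\overline\Omega)$ for $\alpha>1/4$. It also holds in $W^{s,p}(\Omega)$ when $1/4<s<1$ and $sp\geq1$, and in particular in $H^{1/2}(\Omega)$. (Take $q=\max(p,2)$ if $p<4$, and $q$ close to $4$ otherwise.)

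\begin{theorem}\label{main}
Let $\Omega\subset\R^d$, $d\geq3$, be a bounded Lipschitz domain. Let $\gamma_1,\gamma_2,\rho_1,\rho_2$ be measurable and bounded above and below by positive constants, and suppose that $\gamma_1$ is admissible. If $\Lambda_{\gamma_1,\rho_1}(\lambda)=\Lambda_{\gamma_2,\rho_2}(\lambda)$ for a set of $\lambda$ with an accumulation point in $\C\setminus(0,\infty)$, then
\[
\gamma_1/\rho_1=\gamma_2/\rho_2\quad\text{almost everywhere}.
\]
In particular, if $\rho_1=\rho_2$ then $\gamma_1=\gamma_2$.
\end{theorem}

No regularity is asked of $\gamma_2$, $\rho_1$ or $\rho_2$. At equal density, an admissible conductivity is thus distinguished from any other bounded one at every frequency outside a discrete set. We do not prove that $\lambda=0$ lies outside this set, so the theorem does not lower the known thresholds for Calder\'on's problem at the single frequency zero. Nor do we know whether the exponent $1/4$ is optimal.

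The proof takes place on the torus $\T=\R^d/(2\pi\Z)^d$. We place $\Omega$ inside the unit ball, extend the two media in the same way, and consider
\[
A_z=D_z\cdot\gamma D_z:H^1(\T)\to H^{-1}(\T),\qquad D_z=-i\nabla+z,\quad z\in\C^d.
\]
Locally this is $-\dv\gamma\nabla$ conjugated by $e^{iz\cdot x}$. The periodic setting is that of H\"ahner~\cite{Hah}, and Floquet spectra were used to recover periodic potentials in~\cite{ERT}. Let $\abs{\Im z}=\tau$ be large. The boundary data determine how a regularized determinant of $A_z-\lambda\rho$ depends on $z$. For small $\lambda/\tau^2$, one expects the logarithm of its modulus, relative to the value at a fixed real $z$, to be close to
\begin{equation}\label{expected}
\tau^d\Big(c_0+c_1\frac{\Re\lambda}{\tau^2}\int\frac\rho\gamma\,dx\Big).
\end{equation}
This would determine $\int\rho/\gamma$. Applying Kelvin transforms then gives a Riesz potential of $\rho/\gamma$, and hence $\rho/\gamma$ itself.

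The first main idea is that little of~\eqref{expected} has to be proved. The upper bound holds for every bounded measurable medium. By subharmonicity in $\lambda$, used in the spirit of Herman~\cite{Her}, the lower bound is needed only at $\lambda=0$ and only for one of the two media. Moreover, any small singular value of $A_z$ can be removed by a perturbation supported outside $\Omega$, at the cost of a factor $e^{C\tau}$. We may therefore discard $o(\tau^{d-1})$ dimensions.

The second main idea is that, for admissible $\gamma$, the operator $A_z$ is invertible with good bounds after discarding this many dimensions. Here we use the spaces $\dot X^{\pm1/2}_\zeta$ of~\cite{HT} and a Schatten class version of the averaged estimate of that paper. Inverting only up to finite rank, with the rank controlled by averaging, is an idea of Chen, Jiang, Liu and Tao~\cite{CJLT1,CJLT2}, also used in~\cite{Liu}. Those papers construct complex geometrical optics solutions, and can lose only a small part of the roughly $\tau^{d-2}$ such solutions that share a weight. The determinant gives us an extra power of $\tau$, which is what admits the exponent $1/4$. Jumps lie exactly on the borderline, and for them we use a blow-up argument.

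We write $\norm\cdot$ for the $L^2$ norm or an operator norm, and $S^r$ for the Schatten classes. We use freely the basic facts on these classes and on determinants from~\cite{Sim}, including the Kato--Seiler--Simon inequality
\begin{equation}\label{kss}
\norm{f\,g(D)}_{S^r}\lesssim\norm f_{L^r(\T)}\norm g_{\ell^r(\Z^d)},\qquad r\geq2,\quad D=-i\nabla .
\end{equation}
Implicit constants may depend on the media, but never on $\tau$.

\section{An averaged estimate}

Let $\E$ denote the average over
\[
Z_\tau=\{z=\theta+ia:\theta\in[0,1]^d,\ \tau\leq\abs a\leq2\tau\}.
\]
The symbol of $D_z\cdot D_z$ is $p(\xi)=(\xi+z)\cdot(\xi+z)$. We discard the null set of $z$ for which it has a zero on $\Z^d$. Fix a large constant $C_1$, let $\Pi$ be the Fourier projection onto $\abs\xi\leq2C_1\tau$, and set
\[
W=\tau\abs{p(D)}^{-1/2}\Pi.
\]
Given $q\in[2,4)$, fix $\epsilon>0$ and $\sigma=1+2\epsilon$ so that $\beta:=\sigma q/2<2$.

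\begin{lemma}\label{average}
We have $\E\norm{W^\sigma}_{S^q}^q\lesssim\tau^d$. If $m\in C_0^\infty(\R^d)$ and $m(0)=0$, then
\begin{equation}\label{avg}
\E\norm{W^\sigma\,(m(D/\tau)f)\,W^\sigma}_{S^q}^q\lesssim_m\tau^d\norm f_{L^q}^q,
\end{equation}
where the function $m(D/\tau)f$ acts by multiplication.
\end{lemma}

\begin{proof}
For bounded sets $B\subset\C^2$ and $\beta<2$ we have
\begin{equation}\label{quadric}
\sup_{c\in\C}\int_B\abs{w_1^2+w_2^2+c}^{-\beta}\,dw<\infty.
\end{equation}
Indeed, in the variables $u,v=w_1\pm iw_2$ the integrand is $\abs u^{-\beta}\abs{v+c/u}^{-\beta}$. Averaging in $\theta$ turns a sum over $\xi\in\Z^d$ into an integral. With $w=(\xi+z)/\tau$ we obtain
\[
\E\sum_\xi W(\xi)^{2\beta}\lesssim\tau^d\int_{w\in\C^d,\ \abs w\lesssim1}\abs{w\cdot w}^{-\beta}\,dw\lesssim\tau^d,
\]
which is the first claim.

Next we show that for $k\neq0$,
\begin{equation}\label{twoshells}
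\E\sum_\xi W(\xi)^{2\beta}W(\xi+k)^{2\beta}\lesssim\tau^d(\tau/\abs k)^\beta.
\end{equation}
In the corresponding integral over $w$ we rotate so that $k/\tau=se_1$. The integrand is $\abs{a_1a_2}^{-\beta}$, with $a_1=w\cdot w$ and $a_2=a_1+2sw_1+s^2$. It is bounded by a constant times
\[
\abs{2sw_1+s^2}^{-\beta}\big(\abs{a_1}^{-\beta}+\abs{a_2}^{-\beta}\big).
\]
Since $d\geq3$, we can integrate in $(w_2,w_3)$ using~\eqref{quadric}. The integral in $w_1$ then gives $s^{-\beta}$.

As $\abs{m(k/\tau)}^2\lesssim(\abs k/\tau)^\beta$, it follows from~\eqref{twoshells} that
\[
\E\norm{W^{\beta+iy}(m(D/\tau)f)W^{\beta+iy}}_{S^2}^2\lesssim\tau^d\norm f^2,\qquad y\in\R.
\]
On the other hand, $W^{iy}(m(D/\tau)f)W^{iy}$ has operator norm $\lesssim\norm f_{L^\infty}$. Stein's interpolation theorem in the scale $L^r(Z_\tau;S^r)$ gives~\eqref{avg}, because $2\beta/q=\sigma$.
\end{proof}

\section{Invertibility up to finite rank}

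In this section and the next, $\gamma$ is a conductivity on $\T$ which is in $BV(\T)$ or satisfies~\eqref{littleo}. In the first case we take $q=2$. Write $\pd u=(\nabla u,\tau u)$ and $\norm u_{H^1_\tau}=\norm{\pd u}$, and let $H^{-1}_\tau$ be the dual norm. We say that an inequality holds \emph{off $m$ dimensions} if it holds on a closed subspace of $H^1(\T)$ of codimension at most $m$. Our goal is the following.

\begin{theorem}\label{rankthm}
For every $\delta>0$ there is $c>0$ with the following property. For all large $\tau$ there is $z\in Z_\tau$ such that $A_z$ is invertible and, for each $0<t\leq1$,
\[
\norm{A_zu}_{H^{-1}_\tau}\geq ct\norm u_{H^1_\tau}\qquad\text{off }\ \delta\tau^{d-1}+c^{-1}t\tau^d\ \text{ dimensions.}
\]
\end{theorem}

As in~\cite{PPU,CJLT2}, we smooth the conductivity before making the Liouville substitution. Let $h=\frac12\log\gamma$, and let $h_\tau$ be its mollification at scale $1/\tau$ by an even kernel supported in the unit ball. With $r=h-h_\tau$, we have
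\[
\tilde A:=e^{-h_\tau}A_ze^{-h_\tau}=(D_z-i\nabla h_\tau)\cdot e^{2r}(D_z+i\nabla h_\tau)=p(D)+E,
\]
where
\[
E=\Delta h_\tau+\abs{\nabla h_\tau}^2+(D_z-i\nabla h_\tau)\cdot(e^{2r}-1)(D_z+i\nabla h_\tau).
\]
The functions $r$, $\tau^{-1}\nabla h_\tau$ and $\tau^{-2}\Delta h_\tau$ are all bounded pointwise by a constant times
\[
\ff(x)=\tau^d\int_{\abs y\leq1/\tau}\abs{h(x+y)-h(x)}\,dy.
\]
Hence
\begin{equation}\label{Eform}
Eu=\tau F_0+\dv F_1\qquad\text{with}\qquad\abs{F_0}+\abs{F_1}\lesssim\ff\abs{\pd u}.
\end{equation}
We have $\ff\lesssim1$ and $\norm\ff_{L^q}^q\lesssim\tau^{-1}$. Under~\eqref{littleo} the last bound improves to $o(\tau^{-1})$. In the same way, $\norm{n(D/\tau)h}_{L^q}^q\lesssim\tau^{-1}$ whenever $n\in C_0^\infty$ and $n(0)=0$.

Following~\cite{HT}, we use the norms
\[
\norm u_X=\norm{\abs{p(D)}^{1/2}u},\qquad\norm f_{X^*}=\norm{\abs{p(D)}^{-1/2}f}.
\]
Note that $\norm u_X\lesssim\norm u_{H^1_\tau}$ and $\norm f_{H^{-1}_\tau}\lesssim\norm f_{X^*}$. For $0<t\leq1$, let $\Pi_t$ be the Fourier projection onto $\{\abs p\leq t\tau^2\}$. Outside this set,
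\begin{equation}\label{offshell}
\abs{p(\xi)}\gtrsim t(\tau^2+\abs\xi^2).
\end{equation}
Let $P=\chi(D/C_1\tau)$, where $0\leq\chi\leq1$ is smooth, supported in $B(0,2)$, and equal to one on $B(0,1)$. For large $C_1$ we have $P\Pi_t=\Pi_t$ and $\Pi P=P$.

\begin{lemma}\label{tails}
There is a set $Z'\subset Z_\tau$ of relative measure at least $3/4$ on which $\norm{W^\sigma}_{S^q}^q\lesssim\tau^d$, and such that the following holds. For $z\in Z'$, $\delta>0$, $0<t\leq1$ and $g\in L^q$, each of the estimates
\begin{align}
\norm{\Pi_tEu}_{X^*}&\leq C_\delta t^\epsilon\norm u_X,\label{tailE}\\
\norm{g\,\pd\Pi_tu}&\leq C_\delta t^\epsilon\tau^{1/q}\norm g_{L^q}\norm u_X,\label{tailg}\\
\norm{g\,\pd Pu}&\leq C_\delta\tau^{1/q}\norm g_{L^q}\norm u_X\label{lowg}
\end{align}
holds off $\delta\tau^{d-1}$ dimensions.
\end{lemma}

\begin{proof}
Between two factors of $\Pi$, multiplication by $r$ or by $\tau^{-2}\Delta h_\tau$ agrees with multiplication by $m(D/\tau)h$, where $m\in C_0^\infty$ vanishes to second order at the origin. We can write $m=\sum m_jn_j$, with $m_j,n_j\in C_0^\infty$ vanishing at the origin. By Lemma~\ref{average} and Chebyshev's inequality, there is a set $Z'$ of the required measure on which
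\[
\norm{W^\sigma}_{S^q}^q\lesssim\tau^d,\qquad
\norm{W^\sigma rW^\sigma}_{S^q}^q+\norm{W^\sigma(\tau^{-2}\Delta h_\tau)W^\sigma}_{S^q}^q\lesssim\tau^{d-1}.
\]
As multipliers, $W\lesssim W^\sigma$ and $W_t:=W\Pi_t\leq t^\epsilon W^\sigma$. So~\eqref{kss} gives
\begin{equation}\label{gW}
\norm{gW}_{S^q}\lesssim\tau^{d/q}\norm g_{L^q},\qquad\norm{gW_t}_{S^q}\lesssim t^\epsilon\tau^{d/q}\norm g_{L^q}.
\end{equation}
An operator $K\in S^s$ has norm at most $m^{-1/s}\norm K_{S^s}$ on a subspace of codimension at most $m$. This proves~\eqref{tailg} and~\eqref{lowg}.

For~\eqref{tailE} we split $\abs p^{-1/2}\Pi_tE\abs p^{-1/2}$ into three parts. First, its composition with $1-\Pi$ on the right is a sum of terms which, up to bounded operators on both sides, have the form $W_t\ff$. Second, on the range of $\Pi$ the linear part $\Delta h_\tau+2D_z\cdot rD_z$ of $E$ gives $W_t(\tau^{-2}\Delta h_\tau)W$ and $W_trW$, up to bounded multipliers. These two parts have $S^q$ norm $\lesssim t^\epsilon\tau^{(d-1)/q}$. Third, the remaining terms have the form $W_t\ff b\ff W$ with $b\in L^\infty$, again up to bounded multipliers. By~\eqref{gW} their $S^{q/2}$ norm is $\lesssim t^\epsilon\tau^{2(d-1)/q}$. In each case, discarding $\delta\tau^{d-1}/3$ dimensions leaves an operator of norm at most $C_\delta t^\epsilon$.
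\end{proof}

The admissibility of $\gamma$ enters in full only through the next lemma.

\begin{lemma}\label{star}
For $\kappa,\delta>0$ there is $C$ such that, for large $\tau$ and all $z\in Z'$ outside a subset of $Z_\tau$ of relative measure at most $1/4$,
\[
\norm{\ff\,\pd Pu}\leq\kappa\norm u_X+C\norm{\tilde Au}_{X^*}\qquad\text{off }\delta\tau^{d-1}\text{ dimensions.}
\]
\end{lemma}

Under~\eqref{littleo} this follows at once from~\eqref{lowg}, since $\tau^{1/q}\norm\ff_{L^q}\to0$. We treat the $BV$ case in the next section.

\begin{proof}[Proof of Theorem~\ref{rankthm}]
We have $\Re\jap{\tilde Av,v}\geq c\norm{\nabla v}^2-C\tau^2\norm v^2$. So for large $C_1$ the function $v=(1-P)u$ satisfies
\[
\norm v_{H^1_\tau}^2\lesssim\Re\jap{\tilde Av,v}=\Re\big(\jap{\tilde Au,v}-\jap{p(D)Pu,v}-\jap{EPu,v}\big).
\]
Since $\Re p>0$ on the Fourier support of $v$, we have $\Re\jap{p(D)Pu,v}\geq0$. By~\eqref{Eform} it follows that $\norm v_{H^1_\tau}\lesssim\norm{\tilde Au}_{X^*}+\norm{\ff\,\pd Pu}$, and hence that
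\[
\norm{Eu}_{H^{-1}_\tau}\lesssim\norm{\ff\,\pd u}\lesssim\norm{\tilde Au}_{X^*}+\norm{\ff\,\pd Pu}.
\]
Also, by~\eqref{offshell},
\[
\norm u_X=\norm{p(D)u}_{X^*}\leq\norm{\tilde Au}_{X^*}+\norm{\Pi_{t_0}Eu}_{X^*}+Ct_0^{-1/2}\norm{Eu}_{H^{-1}_\tau}.
\]
Choose $t_0$ so small that~\eqref{tailE} absorbs the second term on the right. Then apply Lemma~\ref{star} with $\kappa$ much smaller than $t_0^{1/2}$. For $z$ in a set of relative measure at least $1/2$, we obtain
\[
\norm u_X\leq C_\delta\norm{\tilde Au}_{X^*}\qquad\text{off }\delta\tau^{d-1}\text{ dimensions.}
\]
Now impose the further conditions $\Pi_tu=\Pi_t\tilde Au=0$. Their number is at most
\[
2\rank\Pi_t\leq2t^{q/2}\norm W_{S^q}^q\lesssim t\tau^d.
\]
Under these conditions~\eqref{offshell} gives $t\norm u_{H^1_\tau}\lesssim_\delta\norm{\tilde Au}_{H^{-1}_\tau}$. Multiplication by $e^{\pm h_\tau}$ is uniformly bounded on $H^{\pm1}_\tau$, so the same estimate holds for $A_z$.

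Finally, $A_z$ is invertible at $z_0=(\frac12,\dots,\frac12)$, and $A_z-A_{z_0}$ is compact and holomorphic in $z$. Thus $A_z$ is invertible for almost every $z\in\C^d$.
\end{proof}

\section{Estimates near the jumps}

We start with an estimate for a flat interface which is transversal to the weight. In this lemma all conductivities obey the same fixed upper and lower bounds. We set $\varpi=1$ for $\abs{x_1}\leq2$, and $\varpi=L^{1/2}$ otherwise.

\begin{lemma}\label{flat}
For each $c_0>0$ there is $C_0$ such that, for each $L\geq2$, the following holds with some $\eta>0$. Suppose that $\gamma_0$ is constant on each side of $\{x_1=0\}$, that $\norm{\gamma-\gamma_0}_{L^1(B(0,L))}\leq\eta$, and that $\abs z\leq3$ and $\abs{\Im z_1}\geq c_0$. If $v\in H^1(\R^d)$ and $F=(F_0,F_1)\in L^2$ are supported in $\overline B(0,L)$ and $A_zv=F_0+\dv F_1$, then
\[
\norm{\jap{x_1}^{-1}v}\leq C_0\norm{\varpi F}+L^{-1/2}\norm v_{H^1}.
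\]
\end{lemma}

\begin{proof}
Suppose first that $\gamma=\gamma_0$. Take the Fourier transform in $x'=(x_2,\dots,x_d)$, and define $\alpha$ by $\alpha^2=(\xi'+z')\cdot(\xi'+z')$ and $\Re\alpha\geq0$. The compactly supported function $y(s)=e^{iz_1s}\hat v(s,\xi')$ satisfies
\[
-(\gamma_0y')'+\alpha^2\gamma_0y=e^{iz_1s}\widehat{A_zv}(s,\xi').
\]
We may represent $y(s)$ using any fundamental solution $\mathcal G(s,\cdot)$ with pole at $s$. We claim that there is one for which
\begin{equation}\label{kernel}
\abs{e^{iz_1(s'-s)}}\big(\jap{\xi'}\abs{\mathcal G(s,s')}+\abs{\pd_{s'}\mathcal G(s,s')}\big)\lesssim_{c_0}1.
\end{equation}
If $\Re\alpha\geq\abs{\Im z_1}$, take the decaying one. It is given by the method of images, with reflection coefficient of modulus less than one, and
\[
\abs\alpha\abs{\mathcal G}+\abs{\pd_{s'}\mathcal G}\lesssim e^{-\Re\alpha\abs{s-s'}}.
\]
If $\Re\alpha<\abs{\Im z_1}$, then $\xi'$ and $\alpha$ are bounded. Take the fundamental solution which vanishes on the side of $s$ where the exponential in~\eqref{kernel} grows. On the other side, solving the initial value problem gives
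\[
\abs{\mathcal G}\lesssim\min(\abs\alpha^{-1},\abs{s-s'})e^{\Re\alpha\abs{s-s'}},\qquad\abs{\pd_{s'}\mathcal G}\lesssim e^{\Re\alpha\abs{s-s'}}.
\]
This implies~\eqref{kernel}, using the first entry of the minimum if $\Re\alpha\geq c_0/2$ and the second otherwise. By Plancherel's theorem and Minkowski's inequality,
\[
\sup_{x_1}\norm{v(x_1,\cdot)}\lesssim\int_{-L}^L\norm{F(s,\cdot)}\,ds\lesssim\norm{\varpi F}.
\]
So $\norm{\jap{x_1}^{-1}v}\leq C_0\norm{\varpi F}$ with $C_0$ independent of $L$.

Now suppose that for some $L$ the lemma fails along a sequence $\eta_k\to0$. Normalize so that $\norm{\jap{x_1}^{-1}v_k}=1$. Then $v_k$ is bounded in $H^1$ and $C_0\norm{\varpi F_k}\leq1-L^{-1/2}$. Along a subsequence, $v_k$ converges weakly in $H^1$ and strongly in $L^2$, the $F_k$ converge weakly, the $z_k$ converge, and the $\gamma_k$ converge almost everywhere in $B(0,L)$ to a step function. The limit contradicts the case already proved.
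\end{proof}

We need three standard facts about $h\in BV$; see~\cite[Sections 2.9 and 3.6--3.9]{AFP}.
\begin{itemize}
\item At each point $y$ of the jump set $J$, the functions $h(y+s\,\cdot)$ converge in $L^1_{\mathrm{loc}}$ as $s\to0$. The limit is a nonconstant step function whose interface has a unit normal $\nu(y)$.
\item The set where $\limsup_{s\to0}s^{1-d}\abs{Dh}(B(y,s))>0$ is $\sigma$-finite for $\mathcal H^{d-1}$.
\item The restriction of the total variation measure $\abs{Dh}$ to $\T\setminus J$ vanishes on such $\sigma$-finite sets.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{star} for $\gamma\in BV$]
We will discard $\delta\tau^{d-1}$ dimensions a fixed number of times, which is harmless as $\delta$ is arbitrary.

Let $c_0>0$ be small. By the theorems of Egorov and Lusin, there is a compact $\Gamma\subset J$ with $\abs{Dh}(J\setminus\Gamma)\leq c_0$ on which $\nu$ is continuous, the blow-ups converge uniformly, and the jump is bounded away from zero. By Poincar\'e's inequality, $\abs{Dh}(B(y,s))\gtrsim_\Gamma s^{d-1}$ for $y\in\Gamma$ and small $s$. Hence a $1/\tau$-separated subset of $\Gamma$ has $O_\Gamma(\tau^{d-1})$ points. Set
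\[
\Gamma_a=\{y\in\Gamma:\abs{\nu(y)\cdot a}\geq c_0\tau\},\qquad\mathcal N=\{x:\dist(x,\Gamma_a)\leq3/\tau\},
\]
so that $\abs{\mathcal N}\lesssim_\Gamma\tau^{-1}$. By Fubini's theorem, $\E\abs{Dh}(\Gamma\setminus\Gamma_a)\lesssim c_0$. After removing a quarter of $Z_\tau$, we may therefore assume that $\abs{Dh}(J\setminus\Gamma_a)\lesssim c_0$.

We first estimate away from $\mathcal N$. If $B$ is a ball of radius $1/\tau$ and $m=\tau^{d-1}\abs{Dh}(2B)$, then the Poincar\'e and Sobolev inequalities and the boundedness of $h$ give
\[
\int_B\ff^2\lesssim\inf_c\int_{2B}\abs{h-c}^2\lesssim\tau^{-d}\min(m,m^{d/(d-1)}).
\]
Cover $\T\setminus\mathcal N$ by such balls, centered in this set and with bounded overlap. Their doubles miss $\Gamma_a$, so
\[
\tau\int_{\T\setminus\mathcal N}\ff^2\lesssim\int_{\T\setminus\Gamma_a}\min\big(1,\tau^{d-1}\abs{Dh}(B(y,4/\tau))\big)^{\frac1{d-1}}\,d\abs{Dh}(y)\lesssim c_0+o(1).
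\]
By~\eqref{lowg}, we can fix $c_0$ so that $\norm{\ff\,\pd Pu}_{L^2(\T\setminus\mathcal N)}\leq\frac\kappa2\norm u_X$ off $\delta\tau^{d-1}$ dimensions.

It remains to estimate $\pd Pu$ on $\mathcal N$. From now on constants may depend on $\delta$, $c_0$ and $\Gamma$, but not on the small parameter $t$. Put $L=t^{-1-\epsilon}$, and write $u=u_t+w$ with $u_t=\Pi_tu$. By~\eqref{tailg} and~\eqref{offshell}, we may assume that
\begin{equation}\label{pieces}
\norm{\pd u_t}_{L^2(\mathcal N)}+\norm{\ff\,\pd u_t}\lesssim t^\epsilon\norm u_X,\qquad\norm{\pd w}\lesssim t^{-1/2}\norm u_X.
\end{equation}
We have $\tilde Aw=\tilde Au-\Pi_t(\tilde Au-Eu)-Eu_t$, and $\norm{\Pi_tf}_{H^{-1}_\tau}\lesssim t^{1/2}\norm{\Pi_tf}_{X^*}$. So by~\eqref{Eform} and~\eqref{tailE} we can write $\tilde Aw=\tau F_0+\dv F_1$, with
\begin{equation}\label{source}
\abs F\lesssim F'+\ff\abs{\pd u_t},\qquad\norm{F'}\lesssim\norm{\tilde Au}_{X^*}+t^{1/2+\epsilon}\norm u_X.
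\end{equation}

Let $\{y_i\}$ be a maximal $L/4\tau$-separated subset of $\Gamma_a$. Put $B_i=B(y_i,L/\tau)$ and $d_i(x)=\tau\abs{(x-y_i)\cdot\nu(y_i)}$. The uniform convergence of the blow-ups has three consequences for large $\tau$.
\begin{itemize}
\item After rescaling and rotating, $\gamma$ satisfies the hypothesis of Lemma~\ref{flat} on each $B_i$.
\item We have $d_i\leq1$ on $\Gamma\cap B_i$. Otherwise $h$ would be nearly constant in mean on a ball of radius $1/\tau$ about a point of $\Gamma$.
\item The function $g=\ff\,(\sum_i1_{B_i\cap\{d_i>2\}})^{1/2}$ satisfies $\tau\norm g^2=o(1)$. Indeed, there are $O(\tau^{d-1})$ balls, and each contributes $o(\tau^{-d})$ to $\norm g^2$.
\end{itemize}
By the last of these and~\eqref{tailg}, we may assume that $\norm{g\,\pd u_t}\leq o(1)\norm u_X$.

Apply Lemma~\ref{flat}, rescaled, to $\chi_ie^{-h_\tau}w$. Here $\chi_i\in C_0^\infty(B_i)$ equals one on $\frac12B_i$ and $\abs{\nabla\chi_i}\lesssim\tau/L$. The cutoff adds $O(L^{-1}\abs{\pd w})$ to $\abs F$. Summing the squares over $i$, we obtain
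\begin{multline}\label{summed}
\tau\Big(\sum_i\norm{\jap{d_i}^{-1}w}_{L^2(\frac12B_i)}^2\Big)^{1/2}\\
\lesssim L^{1/2}\norm{F'}+\norm{\ff\,\pd u_t}+L^{1/2}\norm{g\,\pd u_t}+L^{-1/2}\norm{\pd w}.
\end{multline}
The kernel of $P$ decays rapidly at scale $1/\tau$, so
\[
\norm{\pd Pw}_{L^2(\mathcal N)}\lesssim\tau\norm{\jap{\tau\dist(\cdot,\Gamma_a)}^{-1}w}.
\]
The points $x$ with $\dist(x,\Gamma_a)\geq L/4\tau$ contribute $O(L^{-1}\norm{\pd w})$. Every other point lies in some $\frac12B_i$ for which $d_i(x)\leq1+\tau\dist(x,\Gamma_a)$. Thus $\norm{\pd Pw}_{L^2(\mathcal N)}$ is bounded by the right side of~\eqref{summed}. Combining this with~\eqref{pieces} and~\eqref{source}, and recalling that $L=t^{-1-\epsilon}$, we find that
\[
\norm{\pd Pu}_{L^2(\mathcal N)}\lesssim L^{1/2}\norm{\tilde Au}_{X^*}+(t^{\epsilon/2}+o(1))\norm u_X.
\]
Since $\ff$ is bounded, the lemma follows on taking $t$ small and then $\tau$ large.
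\end{proof}

\section{Determinants}

In this section $(\gamma_j,\rho_j)$, $j=1,2$, are bounded measurable media on $\T$, and no regularity is assumed. We drop the index when a statement concerns one medium. We take either $z=\theta+ia$ with $\theta\in[0,1]^d$ and $\abs a=\tau$, or $z=z_0=(\frac12,\dots,\frac12)$.

Fix $N=d+1$ and $\mu=\mu_0\tau^2$, where $\mu_0$ is a large constant. Set
\[
G=(A_z+\mu\rho)^{-1},\qquad T=G\rho,\qquad w=\lambda+\mu.
\]
On $L^2(\T)$ we define
\[
M(\lambda)=I-(wT)^N=Q(\lambda)(I-wT),\qquad Q(\lambda)=\sum_{k=0}^{N-1}(wT)^k.
\]
For any $c>0$ and large $\mu_0$, the form of $A_z-\lambda'\rho$ is coercive on $H^1_\tau$ when $\Re\lambda'\leq-c\mu$. In particular $\tau^2T$ is $\jap{D/\tau}^{-1}$ times a bounded operator, so $\norm{\tau^2T}_{S^N}^N\lesssim\tau^d$. We may therefore define the entire function
\[
\Delta_z(\lambda)=\det M(\lambda).
\]
The operator $Q(\lambda)$ is the product of the factors
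\[
I-\omega wT=G(A_z-(\omega w-\mu)\rho),
\]
over the $N$th roots of unity $\omega\neq1$. If $\abs\lambda\leq\tau^2$ then $\Re(\omega w-\mu)\leq-c\mu$, and so $Q(\lambda)$ and $Q(\lambda)^{-1}$ are uniformly bounded on $L^2$.

\begin{lemma}\label{same}
Suppose that $\overline\Omega\subset B(0,1)$, that the two media agree outside $\Omega$, and that their Dirichlet-to-Neumann maps on $\Omega$ agree for all $\lambda<0$. Then for every smooth $\chi$ supported in $\T\setminus\overline\Omega$ and every $\lambda\leq-\mu/2$,
\begin{equation}\label{exterior}
\chi(A_{1,z}-\lambda\rho_1)^{-1}\chi=\chi(A_{2,z}-\lambda\rho_2)^{-1}\chi.
\end{equation}
Moreover,
\begin{equation}\label{iso}
\Delta_{1,z}\,\Delta_{2,z_0}=\Delta_{2,z}\,\Delta_{1,z_0}.
\end{equation}
\end{lemma}

\begin{proof}
If $(A_{1,z}-\lambda\rho_1)u=\chi f$, then $e^{iz\cdot x}u$ solves the equation of the first medium in $\Omega$. Replace it there by the solution for the second medium with the same trace. Since the fluxes agree, the new $u$ solves $(A_{2,z}-\lambda\rho_2)u=\chi f$. This proves~\eqref{exterior}, and the proof applies equally to $z_t=z_0+t(z-z_0)$ for $0\leq t\leq1$.

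Let $\psi$ be $(z-z_0)\cdot x$ times a fixed cutoff which equals one near $\overline\Omega$. Then
\[
e^{it\psi}A_{z_t}e^{-it\psi}=A_{z_0}+V_t,
\]
where $V_t:H^1\to H^{-1}$ is a differential operator supported away from $\overline\Omega$. It is the same for both media. Let $G_t=(A_{z_0}+V_t+\mu\rho)^{-1}$. For $k\geq N$,
\[
\frac d{dt}\tr(G_t\rho)^k=-k\tr\big(\dot V_t(G_t\rho)^kG_t\big).
\]
Here $k!(G_t\rho)^kG_t$ is the $k$th derivative of $(A_{z_0}+V_t-\lambda\rho)^{-1}$ at $\lambda=-\mu$, and $\dot V_t=\chi\dot V_t\chi$ for a suitable $\chi$. By~\eqref{exterior}, the right side is the same for both media. Hence so is $\tr T_z^k-\tr T_{z_0}^k$. For small $w$ we have $\log\Delta_z=-\sum_{l\geq1}l^{-1}w^{Nl}\tr T_z^{Nl}$. This gives~\eqref{iso} for small $w$, and so for all $w$.
\end{proof}

We now let $\tau\to\infty$ along a sequence for which $z/\tau\to ie$, so that $e$ is a unit vector or zero. With $\lambda=\tau^2\ell$ and $\abs\ell\leq1$, the formal symbol of $M(\lambda)$ is
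\[
m_e(x,\xi,\ell)=1-\Big(\frac{(\ell+\mu_0)\rho(x)}{\gamma(x)p_e(\xi)+\mu_0\rho(x)}\Big)^N,\qquad p_e(\xi)=(\xi+ie)\cdot(\xi+ie).
\]
For $0<\eta<1$ let $g_\eta(s)=\frac12\log\max(s,\eta^2)$. The next lemma is a Szeg\H o limit theorem.

\begin{lemma}\label{szego}
For fixed $\ell$ and $\eta$, and $M=M(\tau^2\ell)$,
\[
\tau^{-d}\tr g_\eta(M^*M)\to(2\pi)^{-d}\iint_{\T\times\R^d}g_\eta(\abs{m_e}^2)\,dx\,d\xi.
\]
The left side is bounded uniformly for $\abs\ell\leq1$.
\end{lemma}

\begin{proof}
We have $\norm M\lesssim1$ and $\norm{M^*M-I}_{S^1}\lesssim\tau^d$. The function $g_\eta(s)/(s-1)$ is continuous, so we can approximate it uniformly by polynomials. It thus suffices to find the limit of $\tau^{-d}$ times the trace of a product of at least $N$ factors $\tau^2T$ or $\tau^2T^*$. For smooth coefficients, $\tau^2T$ is a semiclassical pseudodifferential operator of order $-2$. The limit is then $(2\pi)^{-d}$ times the integral of the product of the principal symbols~\cite{Zwo}.

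In general, let $\gamma',\rho'$ be mollifications of $\gamma,\rho$. Then
\[
T-T'=G(\rho-\rho')-G\big(D_z\cdot(\gamma-\gamma')D_z+\mu(\rho-\rho')\big)T'.
\]
The operators $\tau GD_z$ and $\tau^2G\jap{D/\tau}$ are uniformly bounded. The norm of $\jap{D/\tau}^2\tau^2T'$ is at most a constant times the supremum of its principal symbol, up to $o(1)$. For large $\tau$ it is therefore bounded independently of the mollification. By~\eqref{kss},
\[
\limsup\tau^{-d/N}\norm{\tau^2(T-T')}_{S^N}\lesssim\norm{\gamma-\gamma'}_{L^N}+\norm{\rho-\rho'}_{L^N}.
\]
By H\"older's inequality in the Schatten classes, we can pass to the limit in the normalized traces. We can pass to the limit in the integrals by dominated convergence.
\end{proof}

As $\eta\to0$, the limit in Lemma~\ref{szego} decreases to
\[
U_e(\ell)=(2\pi)^{-d}\iint\log\abs{m_e(x,\xi,\ell)}\,dx\,d\xi.
\]
This is finite, and depends on $e$ only through $\abs e$.

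\begin{lemma}\label{symbol}
There are constants $c_0$ and $c_1>0$, depending only on $d$, such that for $\abs e=1$,
\begin{equation}\label{linear}
U_e(\ell)-U_0(\ell)=c_0+c_1\Re\ell\int_\T\frac\rho\gamma\,dx+o(\abs\ell)\qquad\text{as }\ell\to0.
\end{equation}
For $\abs e=1$ or $e=0$, the mean of $U_e$ over the circle $\abs\ell=r$ is $U_e(0)+O(r^{5/4})$.
\end{lemma}

\begin{proof}
Take $e=e_1$. For $b\in\C$ let $\alpha=\sqrt{\abs{\xi'}^2-b}$, with $\Re\alpha\geq0$. For $\zeta\in\C$ we have $\int_{-R}^R\log\abs{s-\zeta}\,ds=2R\log R-2R+\pi\abs{\Im\zeta}+o(1)$. Factoring the quadratics in $\xi_1$, we get
\[
\lim_{R\to\infty}\int_{-R}^R\log\Big\lvert\frac{p_e(\xi)-b}{p_0(\xi)-b}\Big\rvert\,d\xi_1=2\pi(1-\Re\alpha)_+.
\]
This vanishes if $\Re b\leq-1$. Now $m_e$ is a quotient of products of factors $p_e-b$. One of them has $b=\ell\rho/\gamma$, and for large $\mu_0$ all the others have $\Re b\leq-2$. Hence
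\[
U_e(\ell)-U_0(\ell)=(2\pi)^{1-d}\iint\Big(1-\Re\sqrt{\abs{\xi'}^2-\ell\rho/\gamma}\Big)_+\,d\xi'\,dx.
\]
We have $\abs{\alpha-\abs{\xi'}}\leq\abs b/\abs{\xi'}$, and $1/\abs{\xi'}$ is locally integrable on $\R^{d-1}$. So~\eqref{linear} follows by dominated convergence, with $c_1=(2\pi)^{1-d}\int_{\abs{\xi'}<1}(2\abs{\xi'})^{-1}d\xi'$.

The only possible zero of $m_e(x,\xi,\cdot)$ in the unit disc is $\gamma p_e/\rho$. By Jensen's formula, the mean of $U_e$ exceeds $U_e(0)$ by $(2\pi)^{-d}\iint\log_+(r\rho/\gamma\abs{p_e})$. This is $O(r^{5/4})$, since $\abs{p_e}^{-5/4}$ is locally integrable when $d\geq3$.
\end{proof}

We record how $\tr g_\eta$ controls determinants. If $M-I\in S^1$ and $R$ has finite rank, then
\begin{equation}\label{upper}
\log\abs{\det(M+R)}\leq\tr g_\eta(M^*M)+(\rank R)\log(1+\norm R/\eta).
\end{equation}
To see this, put $Y=\max(\abs M,\eta)$. Then $MY^{-1}$ is a contraction. So $(M+R)Y^{-1}$ has at most $\rank R$ singular values greater than one, and each is at most $1+\norm R/\eta$.

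In the other direction, suppose that $M$ is invertible, and let $n(t)$ be the number of its singular values below $t$. If $s_1,\dots,s_k<1$ are the $k$ smallest singular values, then
\begin{equation}\label{lower}
\log\frac{\abs{\det M}}{s_1\cdots s_k}\geq\tr g_\eta(M^*M)-\int_0^\eta(n(t)-k)_+\frac{dt}t.
\end{equation}
This follows by summing $\log s=\log\max(s,\eta)-\log_+(\eta/s)$ over the remaining singular values.

\section{Proof of uniqueness}

We first recover a single number.

\begin{theorem}\label{integral}
Under the hypotheses of Lemma~\ref{same}, suppose that $\gamma_1$ is in $BV(\T)$ or satisfies~\eqref{littleo}. Then
\[
\int_\Omega\frac{\rho_1}{\gamma_1}\,dx=\int_\Omega\frac{\rho_2}{\gamma_2}\,dx.
\]
\end{theorem}

\begin{proof}
Fix $\delta>0$, and take a sequence of points $z=\theta+ia$ given by Theorem~\ref{rankthm} for $\gamma_1$. We redefine $\tau=\abs a$, which only changes constants, and pass to a subsequence with $a/\tau\to e$. Below, $C$ does not depend on $\delta$. Unless an index is shown, operators refer to the first medium and to this $z$.

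We begin by counting the small singular values of $M=M(0)$. If $f=(I-\mu T)u$ and $v=\mu Tu=u-f$, then $A_zv=\mu\rho f$. If $v$ belongs to the subspace of Theorem~\ref{rankthm}, it follows that $\norm u\lesssim_\delta t^{-1}\norm f$. Since $Q(0)^{-1}$ is bounded, for small $t$ we have
\[
n(t)\leq\delta\tau^{d-1}+C_\delta t\tau^d.
\]
Also $M$ is invertible, with $M^{-1}=(I+\mu A_z^{-1}\rho)Q(0)^{-1}$. Let $k=\min(\lceil\delta\tau^{d-1}\rceil,n(1/2))$. We apply~\eqref{lower} and Lemma~\ref{szego}, and then let $\eta\to0$, to get
\begin{equation}\label{low1}
\liminf\tau^{-d}\log\frac{\abs{\Delta_{1,z}(0)}}{s_1\cdots s_k}\geq U_{1,e}(0).
\end{equation}
For the second medium at the real point $z_0$, the operator $T$ is self-adjoint in $L^2(\rho_2\,dx)$. Its eigenvalues are $(\lambda_i+\mu)^{-1}$, $i\geq1$, where $\lambda_i\gtrsim i^{2/d}$ by the min-max principle. So in this case $n(t)\lesssim(t\tau^2)^{d/2}$ for small $t$, and~\eqref{lower} with $k=0$ gives
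\begin{equation}\label{low2}
\liminf\tau^{-d}\log\abs{\Delta_{2,z_0}(0)}\geq U_{2,0}(0).
\end{equation}

Next we remove the factor $s_1\cdots s_k$, using only the exterior. This is a variant of a Grushin problem~\cite{SZ}. With $\psi$ as in Lemma~\ref{same}, put $B=e^{-i\psi}A_{z_0}e^{i\psi}$ and $V=A_z-B$. The operator $V$ is supported away from $\overline\Omega$ and is the same for both media. The norms of $V:H^1\to H^{-1}$ and $B^{-1}:H^{-1}\to H^1$ are at most $e^{C\tau}$. Define
\[
\mathcal X_j(\lambda)=V(A_{j,z}-\lambda\rho_j)^{-1}V.
\]
By the resolvent identity,
\[
A_z^{-1}=B^{-1}-B^{-1}VB^{-1}+B^{-1}\mathcal X_1(0)B^{-1}.
\]
Insert this in the formula for $M^{-1}$, and compress to the singular vectors belonging to $s_1,\dots,s_k$. We obtain
\[
Y:=\operatorname{diag}(s_1^{-1},\dots,s_k^{-1})=Y_0+Y_1\mathcal X_1(0)Y_2,
\]
where $Y_0:\C^k\to\C^k$, $Y_1:H^{-1}\to\C^k$ and $Y_2:\C^k\to H^1$ have norm at most $K=e^{C\tau}$. Let
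\[
H_j(\lambda)=\det\big(I+Y_1\mathcal X_j(\lambda)Y_2(Y_0+2K)^{-1}\big).
\]
Then
\begin{equation}\label{low3}
\abs{H_1(0)}=\frac{\det(Y+2K)}{\abs{\det(Y_0+2K)}}\geq\frac{(3K)^{-k}}{s_1\cdots s_k}.
\end{equation}

For either medium we have $(A_z-\lambda\rho)^{-1}=G+wG\rho M(\lambda)^{-1}Q(\lambda)G$. Hence
\[
H_j(\lambda)=\det(R_0+R_1M_j(\lambda)^{-1}R_2),
\]
where $R_0:\C^k\to\C^k$, $R_1:L^2\to\C^k$ and $R_2:\C^k\to L^2$ are polynomials in $\lambda$. They have norm at most $e^{C\tau}$ for $\abs\lambda\leq\tau^2$. By the Schur complement formula,
\[
\Delta_{j,z}(\lambda)H_j(\lambda)=\det\begin{pmatrix}M_j(\lambda)&R_2\\-R_1&R_0\end{pmatrix}.
\]
This function is entire, and the matrix differs from $M_j(\lambda)\oplus I$ by an operator of rank at most $2k$. By Lemma~\ref{same}, the identity
\[
F:=\Delta_{1,z}H_1\,\Delta_{2,z_0}=\Delta_{2,z}H_2\,\Delta_{1,z_0}
\]
holds for $\lambda\leq-\mu/2$, and therefore for all $\lambda$.

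Set $\Phi_1=U_{1,e}+U_{2,0}$ and $\Phi_2=U_{2,e}+U_{1,0}$. We apply~\eqref{upper} and Lemma~\ref{szego} to each of the two expressions for $F$, and let $\eta\to0$. Since $k\leq\delta\tau^{d-1}+1$, this gives
\[
\limsup\tau^{-d}\log\abs{F(\tau^2\ell)}\leq\min(\Phi_1(\ell),\Phi_2(\ell))+C\delta,\qquad\abs\ell\leq1.
\]
It also shows that $\tau^{-d}\log\abs{F(\tau^2\ell)}$ is bounded above uniformly. On the other hand, by~\eqref{low1}, \eqref{low2} and~\eqref{low3},
\[
\liminf\tau^{-d}\log\abs{F(0)}\geq\Phi_1(0)-C\delta.
\]
We now use the subharmonicity of $\log\abs F$ and Fatou's lemma. The functions $\Phi_j$ do not depend on $\delta$, so we can then let $\delta\to0$. For $0<r\leq1$ the result is
\[
\Phi_1(0)\leq\frac1{2\pi}\int_0^{2\pi}\Big(\frac{\Phi_1+\Phi_2}2-\frac{\abs{\Phi_1-\Phi_2}}2\Big)(re^{i\phi})\,d\phi.
\]
Let $\mathcal I=\int(\rho_1/\gamma_1-\rho_2/\gamma_2)$. By Lemma~\ref{symbol}, $\Phi_1-\Phi_2=c_1\mathcal I\Re\ell+o(\abs\ell)$, and both $\Phi_j$ have mean $\Phi_1(0)+o(r)$. Thus $0\leq-c_1\abs{\mathcal I}r/\pi+o(r)$, and $\mathcal I=0$.
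\end{proof}

To pass from one number to the whole function, we use the Kelvin transform (compare~\cite{Isa}) and the uniqueness theorem for Riesz potentials~\cite{Rie}, whose short proof we include.

\begin{proof}[Proof of Theorem~\ref{main}]
By analyticity, the Dirichlet-to-Neumann maps agree for all $\lambda<0$. Let $\dist(x_0,\Omega)>1$, and set $y=(x-x_0)/\abs{x-x_0}^2$. This maps $\Omega$ onto a Lipschitz domain $\Omega'$ whose closure lies in $B(0,1)\setminus\{0\}$. It carries the form $\int(\gamma_j\nabla u\cdot\nabla v-\lambda\rho_juv)\,dx$ to the corresponding form with coefficients
\[
\gamma_j'=\abs y^{4-2d}\gamma_j,\qquad\rho_j'=\abs y^{-2d}\rho_j.
\]
So the new media have equal Dirichlet-to-Neumann maps on $\Omega'$.

Both bounded variation and~\eqref{littleo} are preserved by smooth changes of variable and by multiplication by smooth functions. Using a cutoff, we can therefore extend $\gamma_1'$ to a conductivity on $\T$ with the same property. Outside $\Omega'$ we set $\gamma_2'=\gamma_1'$ and $\rho_1'=\rho_2'=1$. Theorem~\ref{integral} now applies. Writing $f=\rho_1/\gamma_1-\rho_2/\gamma_2$ and returning to the variable $x$, we obtain
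\[
\int_\Omega f(x)\abs{x-x_0}^{4-2d}\,dx=0\qquad\text{whenever }\dist(x_0,\Omega)>1.
\]
We have $\Delta\abs x^{-b}=b(b+2-d)\abs x^{-b-2}$, and the constant is nonzero for $b\geq2d-4$ because $d\geq3$. Applying the Laplacian in $x_0$ repeatedly, we see that $f$ is orthogonal to $\abs{x-x_0}^{4-2d-2l}$ for every integer $l\geq0$. By the Weierstrass theorem it is orthogonal to every continuous function of $\abs{x-x_0}$. In particular, the real analytic function $(1_\Omega f)*e^{-\abs x^2}$ vanishes on an open set. It therefore vanishes identically, and $f=0$.
\end{proof}

\end{document}
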